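\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{Extension groups of Verma modules in a fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $k$-th extension groups between Verma modules for a fixed $k$.
The Gabber--Joseph conjecture would have determined their dimensions, but it fails already for $k=1$.
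We prove that, for all semisimple Lie algebras and all highest weights, these dimensions are bounded by a polynomial in the rank and can be computed with polynomially many arithmetic operations.
The degree of the polynomial is $O(k\log k)$, and it cannot be smaller than $k$.
\end{abstract}

\maketitle

\section{Introduction}
Verma modules are the standard objects of the Bernstein--Gelfand--Gelfand category $\cO$.
The homomorphisms between them have long been known.
To determine the higher extension groups is an old problem.

A formula in terms of $R$-polynomials was suggested by the work of Gabber--Joseph~\cite{GJ} and disproved by Boe~\cite{Boe}.
It does hold in the two highest degrees, by Carlin~\cite{Car} and Barkley--Gaetz--Lam~\cite{BGL}.
Less is known in low degrees.
Mazorchuk~\cite{Maz} computed $\Ext^1$ into the dominant Verma module.
For an arbitrary pair, Abe~\cite{Abe} determined a quotient of $\Ext^1$ by a recursion in the reflection representation.
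This quotient has dimension at most the rank, and the erratum to \cite{Abe} shows that it can be proper.
Ko--Mazorchuk~\cite{KM} identified the coefficients of $R$-polynomials with graded Euler characteristics, gave upper bounds in terms of Kazhdan--Lusztig polynomials, and constructed extensions which the conjecture does not predict.
Any individual group can be computed from Rouquier complexes or from the spectral sequence of Maltoni~\cite{Mal}.
In general these objects have at least exponential size in the rank.

In this paper, we show that in each fixed degree the problem has polynomial size.
Let $\mathfrak g$ be a complex semisimple Lie algebra, $\mathfrak h$ a Cartan subalgebra and $\rho$ the half sum of positive roots.
For $\lambda\in\mathfrak h^*$, let $M(\lambda)$ be the Verma module with highest weight $\lambda-\rho$.
A pair of Verma modules in one block is specified by a finite Coxeter system, a set of simple reflections and two elements of the group (Section~\ref{sec:prelim}).
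This is the input of our algorithm.

\begin{Theorem}[Theorem~\ref{thm:bound}, Theorem~\ref{thm:algorithm}, Section~\ref{sec:general}]\label{thm:main}
There are an absolute constant $c$ and constants $C_k$ $(k\ge1)$ with the following properties.
Let $\mathfrak g$ have rank $n$ and let $\lambda,\mu\in\mathfrak h^*$ be arbitrary.
\begin{enumerate}
\item We have $\dim\Ext^k_\cO(M(\lambda),M(\mu))\le C_k\,n^{ck\log(k+1)}$.
\item There is a deterministic algorithm which computes this dimension, and the dimension of each graded component, with at most $C_k\,n^{ck\log(k+1)}$ arithmetic operations and zero tests in $\Q$.
\end{enumerate}
\end{Theorem}

The weights may be singular or non-integral.
For $k=1$, the theorem gives an efficient determination of the whole group considered in \cite{Abe}, in every type and every block.
It does not give a closed formula.
We know of no earlier proof of (2) for $k=1$ in all types, nor of either statement for $k\ge2$.
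The exponent is optimal up to a factor $O(\log k)$: for $\mathfrak{sl}_2^{\oplus n}$, the K\"unneth formula gives a group of dimension $\binom nk$.

The essential case is that of a Weyl group $W$ of type $A_{n-1}$, $B_n$ or $D_n$.
Let $R$ be the ring of polynomial functions on $\Q^n$, $B_w$ the indecomposable Soergel bimodules, $P_{g,w}$ the Kazhdan--Lusztig polynomials and $w_0$ the longest element.
For $1\le d\le n-2$, we construct an explicit monoidal functor $\ev$ which sends Soergel bimodules to finite-dimensional vector spaces graded by pairs of lattice points.
It retains the morphisms of degree at most $d$ from the unit object, and it kills almost all $B_w$.

\begin{Theorem}[Propositions~\ref{prop:faithful}, \ref{prop:rank} and \ref{prop:mult}]\label{thm:ev}
Put $L=\lceil\log_2(d+1)\rceil$. There is a constant $C$, depending only on $d$, such that the following hold.
\begin{enumerate}
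\item The functor $\ev$ is injective on $\Hom^j(R,B_w)$ for all $w\in W$ and $j\le d$.
\item We have $\dim\ev(B_w)\le Cn^d$ for all $w\in W$.
\item We have $\sum_{\ev(B_w)\ne0}P_{g,ww_0}(1)\le Cn^{2d(L+3)}$ for all $g\in W$.
\end{enumerate}
\end{Theorem}

Several ideas come from earlier work.
The functor $\ev$ is a numerical specialization of the localized anti-spherical category of Libedinsky--Williamson~\cite{LW2}, which Gibson--Jensen--Williamson~\cite{GJW} used to compute $p$-canonical bases.
That low degrees should involve only a few Kazhdan--Lusztig cells is suggested by Lusztig's inequality $\mathbf a\le\Delta$~\cite{Lus}, and by the role of the penultimate cell in Ko--Mazorchuk--Mr\dj en~\cite{KMM}.
Simplifying a complex after each crossing is the method of Bar-Natan~\cite{BN}.
We use as inputs the linearity theorem of Gobet~\cite{Gob}, the local hard Lefschetz theorem~\cite{Wil} and the canonical light leaves of \cite{LW1}.

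The paper is organized as follows.
In Section~\ref{sec:prelim}, we express the extension groups by a linear complex.
In Section~\ref{sec:ev}, we construct $\ev$ and prove Theorem~\ref{thm:ev}~(1).
The two estimates are proved in Section~\ref{sec:bounds}.
We prove Theorem~\ref{thm:main} for classical Weyl groups in Section~\ref{sec:classical} and in general in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}
We write $\Ext^k$ for $\Ext^k_\cO$.
These groups vanish between different blocks, so fix a block.
Let $\nu$ be its antidominant weight, $(W,S)$ the integral Weyl group of $\nu$, and $I=\{s\in S\mid s\nu=\nu\}$.
Let ${}^IW$ be the set of elements with no left descent in $I$.
The Verma modules in the block are
\[
M(x):=M(x^{-1}\nu),\qquad x\in{}^IW.
\]
By \cite[Theorem~11]{Soe90}, the groups $\Ext^k(M(y),M(x))$ depend only on $(W,S,I,x,y)$.
Hence we may change $\mathfrak g$ and assume that $\nu$ is integral.

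For $J\subset S$, let $W_J$ be the subgroup generated by $J$ and $w_J$ its longest element.
The elements $c_w=\sum_gP_{g,w}(1)\,g$ form a basis of $\Z[W]$.
Their coefficients and their structure constants are nonnegative.
If $u$ is the Demazure product of $a$ and $b$, then $c_u$ occurs in $c_ac_b$.
Write $u\preceq w$ if $c_u$ occurs in $c_ac_wc_b$ for some $a,b$.
This is the two-sided Kazhdan--Lusztig preorder.
By \cite[\S3]{KL}, we have
\begin{equation}\label{eq:KL}
u\preceq w\iff ww_0\preceq uw_0,\qquad
z=\sum_w(-1)^{\ell(z)-\ell(w)}P_{zw_0,ww_0}(1)\,c_w .
\end{equation}

\begin{Lemma}\label{lem:divisible}
If every $s\in J$ is a right descent of $a$ and a left descent of $b$, then the coefficient of each $c_u$ in $c_ac_b$ is divisible by $|W_J|$.
\end{Lemma}
\begin{proof}
We have $c_ag=c_a$ and $gc_b=c_b$ for $g\in W_J$.
Hence $c_a=X\sum_{g\in W_J}g$ for some $X\in\Z[W]$, and $c_ac_b=|W_J|\,Xc_b$.
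\end{proof}

Let $V$ be the reflection representation of $W$ over $\Q$, possibly with a trivial summand added.
Let $\alpha_s\in V^*$ be the simple roots and put $R=\Q[V]$ with $\deg V^*=2$.
Let $\cH$ be the category of Soergel bimodules~\cite{Soe07,EW}.
We write $XY=X\otimes_RY$ and $X(j)^i=X^{i+j}$.
Put $B_s=R\otimes_{R^s}R(1)$, and $B_{\mathbf s}=B_{s_1}\cdots B_{s_m}$ for a word $\mathbf s=(s_1,\dots,s_m)$.
The space of maps of degree $j$ is $\Hom^j(X,Y)$, and $\Hom^\bullet(X,Y)=\bigoplus_j\Hom^j(X,Y)$ is a free $R$-module.
If we ignore shifts, the class of $B_w$ is $c_w$.
We have
\begin{equation}\label{eq:positive}
\Hom^j(B_u,B_w)=0\quad(j<0),\qquad \Hom^0(B_u,B_w)=\delta_{u,w}\Q,
\end{equation}
and $\Hom^j(B_u,B_w)=0$ unless $j\equiv\ell(u)+\ell(w)\pmod2$.

The Rouquier complexes $E_s=[R(-1)\to B_s]$ and $E_s^{-1}=[B_s\to R(1)]$ have $B_s$ in cohomological degree zero.
They are mutually inverse in $\mathrm K^b(\cH)$.
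Let $E_x$ be the product of the $E_s$ along a reduced word for $x$.
A complex is \emph{minimal} if it has no nonzero contractible summand.
Over a Krull--Schmidt category, every bounded complex is homotopy equivalent to a minimal one, which is unique up to isomorphism.
For $x,y\in W$, let $\beta_{x,y}$ be the minimal complex of $E_yE_x^{-1}$.

\begin{Lemma}\label{lem:linear}
The term $\beta_{x,y}^i$ is a direct sum of bimodules $B_w(i)$.
The total multiplicity of $B_w$ in $\beta_{x,y}$ is $P_{zw_0,ww_0}(1)$, where $z=yx^{-1}$.
\end{Lemma}
\begin{proof}
The first statement is \cite[Theorem~6.7]{Gob}.
Each factor $E_s^{\pm1}$ has the terms $B_s$ and $R(\mp1)$.
Hence every summand $B_w(j)$ of a term of $E_yE_x^{-1}$ satisfies $j+\ell(w)\equiv\ell(z)\pmod2$.
So $B_w$ occurs in $\beta^i_{x,y}$ only if $i\equiv\ell(z)-\ell(w)$.
The class of $E_s^{\pm1}$ is $c_s-1=s$, so that of $\beta_{x,y}$ is $z$.
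Now apply \eqref{eq:KL}.
\end{proof}

Let $\mathcal N$ be the quotient of $\cH$ by the left action of $V^*$ and by the maps which factor through shifts of $B_u$ with $u\notin{}^IW$.
It is a right module category over $\cH$.
Put $\Psi^j(X)=\Hom^j_{\mathcal N}(R,X)$.
By \eqref{eq:positive}, $\Psi^j(B_w)$ is the quotient of $\Hom^j(R,B_w)$ by
\begin{equation}\label{eq:relations}
V^*\Hom^{j-2}(R,B_w)+\sum_{u\notin{}^IW}\sum_{a=0}^j\Hom^{j-a}(B_u,B_w)\circ\Hom^a(R,B_u).
\end{equation}
The differential of $\beta_{x,y}$ makes the spaces $D^j=\bigoplus_i\Psi^{j-i}(\beta^i_{x,y})$ into a complex.
By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:D}
D^j\simeq\bigoplus_{w\in W}\Psi^j(B_w)^{\oplus P_{zw_0,ww_0}(1)},\qquad z=yx^{-1}.
\end{equation}
The following is a form of parabolic-singular Koszul duality.

\begin{Proposition}\label{prop:complex}
For $x,y\in{}^IW$, we have $\Ext^k(M(y),M(x))\simeq H^k(D)\otimes\C$.
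The summands $H^i(\Psi^{k-i}(\beta_{x,y}))$ of $H^k(D)$ give the graded components.
\end{Proposition}
\begin{proof}
Let $\cO^I$ be the graded principal block of the parabolic category $\cO$ attached to $I$.
For $u\in{}^IW$, let $\Delta^I(u)$ be the parabolic Verma module with highest weight $u\rho-\rho$.
By \cite[3.11.1]{BGS}, in the form stated in \cite[\S2.5]{CM}, there is a contravariant equivalence from the graded derived category of our block to $D^b(\cO^I)$.
It sends $M(u)(-j)[k]$ to $\Delta^I(u)(-j)[j-k]$.
Hence
\[
\Ext^k(M(y),M(x))\simeq\bigoplus_{i+j=k}\Hom_{D^b(\cO^I)}(\Delta^I(x),\Delta^I(y)(j)[i]).
\]
The algebra of $\cO^I$ is the quotient of the algebra of the principal block by the idempotents indexed by $u\notin{}^IW$.
So, by \cite{Soe90}, the projective objects of $\cO^I$ form the category $\mathcal N\otimes\C$.
The module $\Delta^I(e)$ corresponds to $R$, and the wall-crossing functor $\theta_s$ corresponds to right multiplication by $B_s$.
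For $u<us$ in ${}^IW$, the adjunction map gives an exact sequence
\[
0\to\Delta^I(u)(-1)\to\theta_s\Delta^I(u)\to\Delta^I(us)\to0.
\]
Hence $\Delta^I(u)$ corresponds to $E_u$.
Multiplying on the right by $E_x^{-1}$, we get
\[
\Hom_{\mathrm K^b(\mathcal N)}(E_x,E_y(j)[i])\simeq\Hom_{\mathrm K^b(\mathcal N)}(R,\beta_{x,y}(j)[i])=H^i(\Psi^j(\beta_{x,y})).\qedhere
\]
\end{proof}

\section{Evaluation functor}\label{sec:ev}
From now until the end of Section~\ref{sec:classical}, $W$ has type $A_{n-1}$, $B_n$ or $D_n$ and acts on $V=\Q^n$ by (signed) permutations.
The simple reflections $s_i$ $(1\le i<n)$ have roots $\alpha_i(p)=p_{i+1}-p_i$.
In type $B$ (resp.~$D$), there is one more simple reflection $s_0$, with $\alpha_0(p)=p_1$ (resp.~$p_1+p_2$).
Fix $d$ with $1\le d\le n-2$.
The letter $C$ denotes constants depending only on $d$.
Put
\[
\cP=W\cdot\{p\in\Z_{\ge0}^n\mid p_1+\dots+p_n\le d\}.
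\]
Each point of $\cP$ has at most $d$ nonzero coordinates, and $|\cP|\le(2n+1)^d$.
By Newton interpolation, a polynomial of ordinary degree at most $d$ which vanishes on $\cP$ is zero.

The finite-dimensional $\cP\times\cP$-graded vector spaces over $\Q$ form a monoidal category, with $(XY)_{p,r}=\bigoplus_qX_{p,q}\otimes Y_{q,r}$.
A \emph{path} along a word $\mathbf t=(t_1,\dots,t_m)$ in $S$ is a sequence $(p^0,\dots,p^m)$ in $\cP$ such that
\[
\alpha_{t_i}(p^{i-1})\ne0,\qquad p^i\in\{p^{i-1},t_ip^{i-1}\}\qquad(1\le i\le m).
\]

\begin{Proposition}\label{prop:ev}
There is a $\Q$-linear monoidal functor $\ev$ from $\cH$ to $\cP\times\cP$-graded vector spaces which forgets shifts and has the following properties.
The space $\ev(B_{\mathbf t})_{p,q}$ has as a basis the paths along $\mathbf t$ from $p$ to $q$.
An element $r\in R$ acts on $\ev(R)_{p,p}=\Q$ by $r(p)$.
\end{Proposition}
\begin{proof}
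Fix $p\in\cP$ and let $A$ be the localization of $R$ at $p$.
For $g\in W$, let $A_g$ be the $(A,R)$-bimodule $A$ on which $r\in R$ acts from the right by $g(r)$.
Define $R_g$ in the same way.
Put $q=g^{-1}p$ and let $s\in S$.
If $\alpha_s(q)\ne0$, then $g(\alpha_s)$ is a unit of $A$, and
\begin{equation}\label{eq:split}
A_gB_s\xrightarrow{\ \sim\ }A_g\oplus A_{gs},\qquad a\otimes r\mapsto(a\,g(r),\,a\,gs(r)).
\end{equation}
If $\alpha_s(q)=0$, then the reflection $t=gsg^{-1}$ fixes $p$, and $A_gB_s\simeq A\otimes_{R^t}R_g$.
Applying \eqref{eq:split} from left to right as long as possible, we get
\[
A\otimes_RB_{\mathbf t}=\bigoplus_\gamma A_{g(\gamma)}\oplus N.
\]
Here $\gamma$ runs over the paths along $\mathbf t$ starting at $p$, and $g(\gamma)$ is the product of the letters at which $\gamma$ moves.
The bimodule $N$ is a direct sum of bimodules $A\otimes_{R^t}Y$, where $t$ is a reflection fixing $p$ and $Y$ is an $R$-bimodule.

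Let $f\colon B_{\mathbf t}\to B_{\mathbf t'}$ be a bimodule map.
Its component $A_{g(\gamma)}\to A_{g(\gamma')}$ is multiplication by an element $f_{\gamma'\gamma}\in A$.
This element is zero unless $g(\gamma)=g(\gamma')$, and in that case the two paths have the same end point.
Let $\ev(f)$ be the matrix with entries $f_{\gamma'\gamma}(p)$.

To prove that $\ev$ respects composition, it suffices to show that every composite
\[
A_g\xrightarrow{\varphi}A\otimes_{R^t}Y\xrightarrow{\psi}A_g
\]
vanishes at $p$ when $t$ fixes $p$.
Let $\alpha$ be a root of $t$, so that $\alpha(p)=0$.
Since $A=A^t\oplus\alpha A^t$, the middle term is $Y'\oplus\alpha Y'$ with $Y'=A^t\otimes_{R^t}Y$.
Write $\varphi(1)=m_1+\alpha m_2$ and put $r=g^{-1}(\alpha)$.
The equality $\alpha\varphi(1)=\varphi(1)r$ gives $m_1=m_2r$.
Hence $\psi\varphi(1)=2\alpha\psi(m_2)$, which vanishes at $p$.

Concatenation of paths identifies $\ev(B_{\mathbf t}B_{\mathbf u})$ with $\ev(B_{\mathbf t})\ev(B_{\mathbf u})$.
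The map $f\otimes1$ acts from $A_{g(\gamma)}B_{\mathbf u}$ to $A_{g(\gamma')}B_{\mathbf u}$ by the scalar $f_{\gamma'\gamma}$.
Hence $\ev(f\otimes1)=\ev(f)\otimes1$.
The map $1\otimes f$ respects the decomposition by $\gamma$, and its components are $g(f_{\delta'\delta})$ with $g=g(\gamma)$.
Their values at $p$ are the values of $f_{\delta'\delta}$ at the end point $g^{-1}p$ of $\gamma$.
Hence $\ev(1\otimes f)=1\otimes\ev(f)$.
Finally, extend $\ev$ to direct sums and direct summands.
\end{proof}

\begin{Proposition}\label{prop:faithful}
For $w\in W$ and $j\le d$, the functor $\ev$ is injective on $\Hom^j(R,B_w)$.
\end{Proposition}
\begin{proof}
Let $0\ne f\in\Hom^j(R,B_w)$.
It suffices to find $g\colon B_w\to R$, homogeneous of degree at most $j$, with $gf\ne0$.
Indeed, $gf$ is then a nonzero polynomial of ordinary degree at most $d$, so $\ev(g)\ev(f)\ne0$.
For $w=e$, take $g=1$. Assume $w\ne e$.

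Choose homogeneous $R$-bases $\{f_a\}$ of $\Hom^\bullet(R,B_w)$ and $\{g_b\}$ of $\Hom^\bullet(B_w,R)$.
All their degrees are positive and congruent to $j$ modulo $2$.
The first module is the costalk of $B_w$ at $e$.
The dual of the second is the stalk, and the natural map from the costalk to the stalk has the matrix $(g_bf_a)$.
Restrict this map to the line through a regular dominant point of $V_\R$.
We get a map $\iota$ of free graded $\R[\tau]$-modules, where $\deg\tau=2$.
The local hard Lefschetz theorem \cite[Theorem~1.1]{Wil} says that $\iota$ is injective and that its cokernel $H$ satisfies
\[
\tau^i\colon H^{-1-i}\xrightarrow{\ \sim\ }H^{-1+i}\qquad(i\ge0).
\]

Let $G$ be the submatrix of $(g_bf_a)$ with $\deg f_a\le j$ and $\deg g_b\le j$.
We claim that its columns are linearly independent after this restriction.
The entries become real multiples of $\tau^{(\deg f_a+\deg g_b)/2}$.
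So if the claim fails, there is a nonzero element $\bar f$ of degree $j$ in the restricted costalk such that $g_b\bar f=0$ whenever $\deg g_b\le j$.
For the other $g_b$, the element $g_b\bar f$ has degree at least $2j+2$.
Hence $\iota(\bar f)=\tau^{j+1}h$ with $\deg h=-j-2$.
By hard Lefschetz with $i=j+1$, the element $h$ lies in the image of $\iota$.
This image is zero in negative degrees.
So $h=0$, which contradicts the injectivity of $\iota$.

Thus the columns of $G$ are linearly independent over $R$.
Since $f$ is a nonzero combination of the $f_a$ of degree at most $j$, some $g_b$ of degree at most $j$ satisfies $g_bf\ne0$.
\end{proof}

We call $w\in W$ \emph{visible} if $\ev(B_w)\ne0$.
We call $v$ a \emph{factor} of $w$ if $w=avb$ with $\ell(w)=\ell(a)+\ell(v)+\ell(b)$.

\begin{Lemma}\label{lem:visible}
\begin{enumerate}
\item If $\ev(B_w)_{p,q}\ne0$, then $\alpha_s(p)\ne0$ for every left descent $s$ of $w$, and $\alpha_s(q)\ne0$ for every right descent $s$ of $w$.
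\item Every factor of a visible element is visible, and it has at most $3d$ left descents and at most $3d$ right descents.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) If $sw<w$, then $B_sB_w\simeq B_w(1)\oplus B_w(-1)$.
If $\alpha_s(p)=0$, then $\ev(B_s)_{p,r}=0$ for all $r$.
This proves the statement on the left. The one on the right is similar.

(2) If $w=avb$ as above, then $B_w$ is a summand of $B_aB_vB_b$.
So $v$ is visible.
Each coordinate occurs in at most three simple roots, and the bound follows from (1).
\end{proof}

\section{Polynomial bounds}\label{sec:bounds}
We write $w\in W$ as the sequence $[w(1),\dots,w(n)]$, with $w(-i)=-w(i)$.
For $i\ge1$, the reflection $s_i$ is a right descent of $w$ if and only if $w(i)>w(i+1)$.
The reflection $s_0$ is a right descent if and only if $w(1)<0$ in type $B$, and $w(1)+w(2)<0$ in type $D$ \cite[Chapter~8]{BB}.
A \emph{run} is the word $(s_0)$, or a word $(s_i,s_{i+1},\dots,s_j)$ with $1\le i\le j$, or the reverse of such a word.

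\begin{Lemma}\label{lem:runs}
Every visible element has a reduced word which is a concatenation of at most $C$ runs.
\end{Lemma}
\begin{proof}
Let $w$ be visible and put $\delta=3d$.
By Lemma~\ref{lem:visible}, we can cut the positions $\{1,\dots,n\}$ into at most $\delta+1$ intervals on which $w$ is increasing.
Likewise, we can cut the values $\{\pm1,\dots,\pm n\}$ into at most $2(\delta+1)$ intervals of integers on which $w^{-1}$ is increasing.
For such intervals $T$ and $U$, both $T\cap w^{-1}(U)$ and its image $w(T)\cap U$ are intervals.
Hence $[w(1),\dots,w(n)]$ is a concatenation of at most $b=2(\delta+1)^2$ strings of consecutive increasing integers.

Assume that this sequence is not increasing.
Then there are two adjacent strings, of lengths $a$ and $a'$, such that the entries of the first are larger than those of the second.
Exchanging them gives $w=w'v$, where $\ell(w)=\ell(w')+\ell(v)$ and $v$ acts on these positions as
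\[
[a'+1,\dots,a'+a,1,\dots,a'].
\]
Every shuffle of the two strings of $v$ is a factor of $v$, and some shuffle has $\min(a,a')$ descents.
So $\min(a,a')\le\delta$.
Moving the entries of the shorter string one at a time, we get a reduced word for $v$ with at most $\delta$ runs.
The element $w'$ is visible and consists of the same strings.
After at most $b^2$ exchanges, we reach a visible element $u$ with $u(1)<\dots<u(n)$.
In type $A$, we have $u=e$.

In types $B$ and $D$, such an element is determined by the set $F\subset\{1,\dots,n\}$ of absolute values of its negative entries.
Each of the following operations on $F$ is left multiplication by a left descent, and keeps the sequence increasing.
\begin{itemize}
\item Replace $i+1\in F$ by $i$, if $i\ge1$ and $i\notin F$.
\item Delete $1$ in type $B$, or delete $1$ and $2$ in type $D$.
\end{itemize}
Thus we can lower and then delete the smallest element (resp.~the two smallest elements).
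Repeating this gives a reduced word for $u$ with at most $2|F|$ runs.

It remains to bound $|F|$. Assume $|F|\ge2\delta+4$.
Delete the $m$ smallest elements, where $m\in\{\delta+1,\delta+2\}$ is even.
For $i\le\delta+1$, the $i$-th remaining element is at least $m+i\ge2i$.
So we can lower the first $\delta+1$ remaining elements to $2,4,\dots,2\delta+2$.
The resulting factor of $u$ has the left descents $s_1,s_3,\dots,s_{2\delta+1}$.
This contradicts Lemma~\ref{lem:visible}.
\end{proof}

\begin{Proposition}\label{prop:rank}
We have $\dim\ev(B_w)\le Cn^d$ for all $w\in W$.
\end{Proposition}
\begin{proof}
Consider a path along a run $(s_i,\dots,s_j)$ with $i\le j$, starting at $p$.
Before the letter $s_m$, the coordinates $m+1,m+2,\dots$ are still those of $p$.
If $m<j$ and $p_{m+1}=p_{m+2}=0$, then the path must move at $s_m$, since otherwise $\alpha_{m+1}$ would vanish at the next point.
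So there is a choice at no more than $2d+1$ letters.
The same holds for the other runs.
Hence at most $2^{2d+1}$ paths along a run start at a given point.

If $w$ is visible, take the word $\mathbf t$ of Lemma~\ref{lem:runs}.
Since $B_w$ is a summand of $B_{\mathbf t}$, we get $\dim\ev(B_w)\le\dim\ev(B_{\mathbf t})\le C|\cP|$.
\end{proof}

Next we bound the multiplicities in Lemma~\ref{lem:linear}.
Put
\[
p^+=(0,\dots,0,1,2,\dots,d),\qquad K=\{s_i\in S\mid i<n-d\}.
\]
The stabilizer of $p^+$ is $W_K$, and $|Wp^+|\le(2n)^d$.
For $p\in Wp^+$, let $a_p$ be the longest element with $a_pp^+=p$.
Every $s\in S$ with $\alpha_s(p)\le0$ is a left descent of $a_p$.
Let $\varepsilon\colon\Z[W]\to\Z$ be the augmentation and put $m(p)=\varepsilon(c_{a_p})/|W_K|$.
Then $m(p^+)=1$.
Recall that $L=\lceil\log_2(d+1)\rceil$.

\begin{Lemma}\label{lem:spherical}
We have $m(p)\le Cn^{d(L+2)}$ for all $p\in Wp^+$.
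\end{Lemma}
\begin{proof}
Let $J\subset S$ and assume $\alpha_s(p)\le0$ for all $s\in J$.
Let $p'$ be the point of $W_Jp$ with $\alpha_s(p')\ge0$ for all $s\in J$.
We claim that
\begin{equation}\label{eq:move}
m(p)\le|W_Jp|\,m(p').
\end{equation}
The stabilizer of $p'$ in $W_J$ is $W_{J'}$, where $J'=\{s\in J\mid\alpha_s(p')=0\}$.
The element $a_p$ is the longest element of $W_Ja_{p'}W_K$, so it is the Demazure product of $w_J$ and $a_{p'}$.
By Lemma~\ref{lem:divisible}, $c_{a_p}$ occurs in $c_{w_J}c_{a_{p'}}$ with coefficient at least $|W_{J'}|$.
Applying $\varepsilon$, we get \eqref{eq:move}.

Call the passage from $p$ to $p'$ a move of cost $|W_Jp|$.
We use the following moves.
\begin{enumerate}
\item[(a)] Apply a simple reflection $s$ with $\alpha_s(p)<0$. The cost is $2$.
\item[(b)] Move a positive entry to the right, or a negative entry to the left, across an adjacent string of zeros. Here $W_J$ permutes these coordinates, and the cost is at most $n$.
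\item[(c)] In type $D$, replace the first $r+1$ entries $(-a,0,\dots,0)$ by $(0,\dots,0,a)$, where $a>0$ and $r\ge1$. Here $J=\{s_0,s_2,\dots,s_r\}$, and the cost is at most $n$.
\end{enumerate}
It suffices to reach $p^+$ with at most $C$ moves (a) and at most $d(L+2)$ other moves.

Let $Z_1,Z_2,\dots$ be the maximal strings of zeros in $p$, from left to right.
There are at most $d+1$ of them.
For each pair $Z_{2i-1},Z_{2i}$, sort the entries between them increasingly by moves (a).
Then move the negative ones across $Z_{2i-1}$ and the positive ones across $Z_{2i}$.
This round merges each pair and uses at most $d$ moves (b) in total.
After at most $L$ rounds, one string $Z$ remains.

Sort the entries to the right of $Z$ and move the negative ones across $Z$.
By moves (a) among the coordinates to the left of $Z$, make these entries positive, except possibly the first one in type $D$.
Move them all to the right of $Z$ by (b) and (c), and sort them.
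We arrive at $p^+$.
This last stage uses at most $2d$ moves (b) and (c).
\end{proof}

\begin{Proposition}\label{prop:mult}
For every $g\in W$, we have
\[
\sum_{w\ \mathrm{visible}}P_{g,ww_0}(1)\le Cn^{2d(L+3)}.
\]
In particular, taking $g=e$, the same bound holds for the number of visible elements.
\end{Proposition}
\begin{proof}
Let $\ev(B_w)_{p,q}\ne0$ and let $p^0$ be the dominant point of $Wp$.
Its first $n-d$ coordinates are zero, so it is fixed by $W_K$.
A shortest sequence $\mathbf t$ of simple reflections taking $p^0$ to $p$ carries a path.
Hence $\ev(B_{\mathbf t}B_w)_{p^0,q}\ne0$, and there is $u\preceq w$ with $\ev(B_u)_{p^0,q}\ne0$.
By Lemma~\ref{lem:visible}, $u$ has no left descent in $K$.
So every element of $K$ is a left descent of $uw_0$, and $uw_0\preceq w_K$.
By \eqref{eq:KL}, we get $ww_0\preceq w_K$.

Therefore $c_{ww_0}$ occurs in $(c_ac_{w_K})(c_{w_K}c_b)=|W_K|\,c_ac_{w_K}c_b$ for some $a,b$.
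The first factor is a nonnegative combination of the $c_{a_p}$, and the second is one of the $c_{a_q^{-1}}$.
So $c_{ww_0}$ occurs in
\[
X_{p,q}=c_{a_p}c_{a_q^{-1}}
\]
for some $p,q\in Wp^+$.
By Lemma~\ref{lem:divisible}, its coefficient is at least $|W_K|$.

The coefficients of $c_{a_q^{-1}}$ are constant on cosets of $W_K$, so each is at most $m(q)$.
Hence the coefficient of $g$ in $X_{p,q}$ is at most $|W_K|\,m(p)m(q)$.
It follows that the sum of $P_{g,v}(1)$ over all $v$ such that $c_v$ occurs in $X_{p,q}$ is at most $m(p)m(q)$.
Now sum over the at most $(2n)^{2d}$ pairs $(p,q)$ and apply Lemma~\ref{lem:spherical}.
\end{proof}

\section{Classical case}\label{sec:classical}
Let $I\subset S$, $x,y\in{}^IW$ and $k\ge1$. Assume that $n\ge k+3$.

\begin{Theorem}\label{thm:bound}
We have $\dim\Ext^k(M(y),M(x))\le C_k\,n^{k(2\lceil\log_2(k+1)\rceil+7)}$.
\end{Theorem}
\begin{proof}
Take $d=k$.
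By Proposition~\ref{prop:faithful}, we have $\dim\Psi^k(B_w)\le\dim\ev(B_w)$.
In particular, only visible elements contribute to $D^k$ in \eqref{eq:D}.
Propositions~\ref{prop:rank} and \ref{prop:mult} give the stated bound for $\dim D^k$.
Now apply Proposition~\ref{prop:complex}.
\end{proof}

\begin{Remark}
In type $A$, the exponent can be replaced by $5k$.
There are no negative entries in Lemma~\ref{lem:spherical}.
If we treat the nonzero entries from right to left, each needs at most one move (b), so $m(p)\le Cn^d$.
\end{Remark}

We turn to the algorithm. Take $d=k+1$.
Let $\cH_d$ be the quotient of $\cH$ by the homogeneous maps killed by $\ev$.
It is a monoidal Krull--Schmidt category.
Its indecomposable objects are the $B_w(j)$ with $w$ visible, and they satisfy \eqref{eq:positive}.
We represent an object $X$ of $\cH_d$ by a vector space isomorphic to $\ev(X)$.
A morphism is then determined by its degree and a matrix over $\Q$.

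By Section~\ref{sec:bounds}, there is a number $N\le Cn^{2d(L+3)}$ which bounds $n^2$, $|\cP|$, each $\dim\ev(B_w)$ and each sum in Proposition~\ref{prop:mult}.
We call a computation \emph{efficient} if it takes $N^{O(1)}$ operations, with an absolute implied constant.

\begin{Lemma}\label{lem:homs}
We can efficiently compute the visible elements, the spaces $\ev(B_w)$, and bases of $\Hom^j_{\cH_d}(X,Y)$, where $j\le d$ and $X,Y$ range over the objects $B_w$ and $B_wB_s$ with $w$ visible and $s\in S$.
\end{Lemma}
\begin{proof}
Let $m_s\colon B_s\to R$ and $\mu_s\colon B_sB_s\to B_s$ be the usual maps of degrees $1$ and $-1$.
A star denotes the dual map. We normalize them so that $\mu_s(1\otimes m_s^*)=1$.
For $s\ne t$, there is a braid map of degree zero between the bimodules of the two reduced words for $w_{\{s,t\}}$, which preserves $1\otimes\dots\otimes1$.
All these maps come from groups of rank at most two.
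So their components in Proposition~\ref{prop:ev} belong to a fixed finite list of rational functions in two simple roots, and their images under $\ev$ are efficiently computable.

We recall the canonical light leaves of \cite[\S3]{LW1}.
For $u<us$, each of the spaces
\[
\Hom^0(B_uB_s,B_{us}),\qquad\Hom^{-1}(B_{us}B_s,B_{us}),\qquad\Hom^1(B_{us},B_u)
\]
is one-dimensional.
Let $\pi=\pi_{us,s}\colon B_uB_s\to B_{us}$ and $\iota=\iota_{us,s}\colon B_{us}\to B_uB_s$ be nonzero maps of degree zero in $\cH$.
They are unique up to scalars, and $\pi\iota\ne0$.
The three spaces are spanned by
\[
\pi,\qquad \sigma=\pi(1\otimes\mu_s)(\iota\otimes1),\qquad\gamma=(1\otimes m_s)\iota .
\]
Indeed, $\sigma(1\otimes m_s^*)=\pi\iota$, and $\gamma$ is nonzero on the component of lowest degree.
Up to scalars, their duals are $\iota$, $(\pi\otimes1)(1\otimes\mu_s^*)\iota$ and $\pi(1\otimes m_s^*)$.
To maps $f\colon X\to B_u$ and $f'\colon X\to B_{us}$, attach
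\begin{equation}\label{eq:leaves}
f\otimes m_s,\ \ \gamma\sigma(f'\otimes1)\colon XB_s\to B_u,\qquad
\pi(f\otimes1),\ \ \sigma(f'\otimes1)\colon XB_s\to B_{us}.
\end{equation}
Starting from the identity of $R$, these rules produce the \emph{leaves} $B_{\mathbf t}\to B_u$.
The theorem of \cite[\S3.3]{LW1} says that the maps $g^*f$, where $f\colon B_{\mathbf t}\to B_u$ and $g\colon B_{\mathbf t'}\to B_u$ are leaves and $u\in W$, form an $R$-basis of $\Hom^\bullet(B_{\mathbf t},B_{\mathbf t'})$.

Define graded subspaces $\Lambda(X,u)\subset\Hom^\bullet_{\cH_d}(X,B_u)$ as follows.
Put $\Lambda(R,e)=\Q$ and $\Lambda(R,u)=0$ for $u\ne e$.
Let the $\Lambda(XB_s,\cdot)$ be spanned by the maps \eqref{eq:leaves} attached to the $\Lambda(X,\cdot)$.
Put $\Lambda(B_w,u)=\Lambda(B_{ws}B_s,u)\circ\iota_{w,s}$ for one chosen right descent $s$ of $w$.
Define $\Lambda^*(u,X)\subset\Hom^\bullet_{\cH_d}(B_u,X)$ by the dual rules.
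The rules \eqref{eq:leaves} commute with restriction to a summand of $X$.
Hence, for the objects in the lemma,
\begin{equation}\label{eq:span}
\Hom^\bullet_{\cH_d}(X,Y)=\sum_uR\cdot\Lambda^*(u,Y)\circ\Lambda(X,u).
\end{equation}
These spaces are zero if $u$ is not visible.
Also $\Lambda(B_w,u)$ and $\Lambda^*(u,B_w)$ are zero unless $u\le w$.
They lie in degrees of absolute value at most $n^2+1$, and consist of matrices of size at most $2N$.
After each step, we keep only a basis in each degree.
An element $r\in R$ acts by multiplying the $(p,q)$-block by $r(p)$, so we can compute \eqref{eq:span} degree by degree, multiplying by the coordinates.
Thus everything is efficient once the maps $\pi$ and $\iota$ are known.

We construct $\ev(B_w)$, $\pi_{w,s}$ and $\iota_{w,s}$ by induction on $\ell(w)$.
By Lemma~\ref{lem:visible}, we need only consider $w$ with a right descent $s$ such that $ws$ is visible.
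Put $Y=B_{ws}B_s$.
Then $Y=B_w\oplus Y'$, where $Y'$ is a sum of bimodules $B_v$ with $vs<v<ws$.
For visible $v$ of this kind, compute $\Hom^0_{\cH_d}(Y,B_v)$ and $\Hom^0_{\cH_d}(B_v,Y)$ by \eqref{eq:span}.
Only $u\le v$ contribute, and then $us\le v$.
So this uses only maps which are already known.
By \eqref{eq:positive}, $\ev(B_w)$ is the common kernel of the maps $Y\to B_v$, and $\ev(Y')$ is the sum of the images of the maps $B_v\to Y$.
This decides whether $w$ is visible, and gives $\pi_{w,s}$ and $\iota_{w,s}$.

Assume that $w$ is visible and has another right descent $t$.
Write $w=w'w_{\{s,t\}}$ with lengths adding.
Let $\mathbf a$ and $\mathbf b$ be the reduced words for $w_{\{s,t\}}$ ending in $t$ and $s$, respectively.
Consider
\[
B_{wt}B_t\to B_{w'}B_{\mathbf a}\to B_{w'}B_{\mathbf b}\to B_w .
\]
The first map is a composite of known maps $\iota$, the second is the braid map, and the third is a composite of known maps $\pi$.
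Each is an isomorphism on the one-dimensional component of degree $-\ell(w)$.
So we can take the composite as $\pi_{w,t}$.
Reversing the arrows gives $\iota_{w,t}$.
\end{proof}

\begin{Theorem}\label{thm:algorithm}
We can efficiently compute the dimensions of all graded components of $\Ext^k(M(y),M(x))$.
\end{Theorem}
\begin{proof}
First we decompose each $Y=B_wB_s$ in $\cH_d$.
Its summands are of the form $B_u(j)$ with $|j|\le1$.
Use Lemma~\ref{lem:homs} to find maps $B_u(j)\to Y\to B_u(j)$ of degree zero whose composite is a nonzero scalar.
Split off this summand and repeat with the complement.
The dimension under $\ev$ drops at each step, so this is efficient.

Next we compute the image of $\beta_{x,y}$ in $\cH_d$.
Take reduced words $y=t_1\cdots t_a$ and $x=t'_1\cdots t'_b$.
Starting from $R$, multiply on the right successively by
\[
E_{t_1},\ \dots,\ E_{t_a},\ E_{t'_b}^{-1},\ \dots,\ E_{t'_1}^{-1}.
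\]
After each multiplication, decompose all terms as above.
If the differential has a nonzero component $B_u(j)\to B_u(j)$, then this component is an invertible scalar, and we cancel the two summands by Gaussian elimination.
Continue until there is no such component. The resulting complex is minimal.

Each partial product is of the form $E_{y'}E_{x'}^{-1}$.
By Lemma~\ref{lem:linear}, the differential of $\beta_{x',y'}$ has no component between isomorphic summands, so its image in $\cH_d$ is minimal.
By uniqueness, this image is isomorphic to the complex which we have computed.
By Lemma~\ref{lem:linear} and Proposition~\ref{prop:mult}, it has at most $N$ indecomposable summands.
Hence its total dimension under $\ev$ is at most $N^2$.
The next multiplication raises this to at most $3N^2$.
Thus each of the $a+b\le2n^2$ steps is efficient.

Finally, let $j\le d$.
By Proposition~\ref{prop:faithful}, $\Hom^j(R,B_w)=\Hom^j_{\cH_d}(R,B_w)$ for all $w\in W$.
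Hence only visible $u$ and $w$ contribute to \eqref{eq:relations} and \eqref{eq:D}, and all compositions there can be computed in $\cH_d$.
Since $d=k+1$, the three terms
\[
D^{k-1}\to D^k\to D^{k+1},
\]
with their differentials and their gradings, are obtained efficiently from Lemma~\ref{lem:homs} and the image of $\beta_{x,y}$ in $\cH_d$.
By Proposition~\ref{prop:complex}, it remains only to compute the ranks of these maps in each degree.
\end{proof}

\section{General case}\label{sec:general}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:prelim}, we may work with $(W,S,I,x,y)$, where $|S|\le n$.
First assume that $W$ is irreducible.
Types $B$ and $C$ have the same Coxeter system.
So, for a fixed $k$, Theorems~\ref{thm:bound} and \ref{thm:algorithm} cover all but finitely many $W$.
For the remaining ones, Proposition~\ref{prop:complex} is a finite computation, which affects only the constant $C_k$.

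In general, $W$ is a product of at most $n$ irreducible groups.
We may take $\mathfrak g$ to be the corresponding direct sum.
By the K\"unneth formula, $\Ext^\bullet(M(y),M(x))$ is the tensor product of the corresponding bigraded spaces for the factors.
So we compute the groups of degree at most $k$ for each factor and multiply their Poincar\'e polynomials.
This proves (2).

In degree $k$, the K\"unneth formula has at most $n^k$ summands, indexed by the tuples $(k_i)$ with $\sum k_i=k$.
The factors with $k_i=0$ have dimension at most one, and $\sum k_i\log(k_i+1)\le k\log(k+1)$.
This proves (1), after enlarging $c$ and $C_k$.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} counts operations in $\Q$, and we do not bound the heights of the intermediate numbers polynomially.
However, the only comparisons are zero tests.
The nonzero numerators and denominators produced by $T$ operations have at most $2^{O(T)}$ prime divisors in total.
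So, with high probability, we get the same answer by computing modulo a random prime with a sufficiently large multiple of $T$ digits.
For each fixed $k$, this is a randomized algorithm with polynomially many bit operations.
\end{Remark}

\begin{thebibliography}{KMM}
\bibitem[Abe]{Abe} N.~Abe, \emph{First extension groups of Verma modules and $R$-polynomials}, J. Lie Theory \textbf{25} (2015), 377--393; with erratum, arXiv:1003.0169.
\bibitem[BN]{BN} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.
\bibitem[BGL]{BGL} G.~T.~Barkley, C.~Gaetz and T.~Lam, \emph{Combinatorial invariance for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, arXiv:2601.07793.
\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.
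\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem[Boe]{Boe} B.~D.~Boe, \emph{A counterexample to the Gabber--Joseph conjecture}, Contemp. Math. \textbf{139} (1992), 1--3.
\bibitem[Car]{Car} K.~J.~Carlin, \emph{Extensions of Verma modules}, Trans. Amer. Math. Soc. \textbf{294} (1986), 29--43.
\bibitem[CM]{CM} K.~Coulembier and V.~Mazorchuk, \emph{Some homological properties of category $\cO$. IV}, arXiv:1509.04391.
\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.
\bibitem[GJ]{GJ} O.~Gabber and A.~Joseph, \emph{Towards the Kazhdan--Lusztig conjecture}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 261--302.
\bibitem[GJW]{GJW} J.~Gibson, L.~T.~Jensen and G.~Williamson, \emph{Calculating the $p$-canonical basis of Hecke algebras}, arXiv:2204.04924.
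\bibitem[Gob]{Gob} T.~Gobet, \emph{Twisted filtrations of Soergel bimodules and linear Mikado braids}, J. Algebra \textbf{484} (2017), 275--309; numbering as in arXiv:1601.00339.
\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.
\bibitem[KM]{KM} H.~Ko and V.~Mazorchuk, \emph{Graded extensions of Verma modules}, Math. Proc. Cambridge Philos. Soc. \textbf{177} (2024), 285--311.
\bibitem[KMM]{KMM} H.~Ko, V.~Mazorchuk and R.~Mr\dj en, \emph{Bigrassmannian permutations and Verma modules}, Selecta Math. \textbf{27} (2021), no.~55.
\bibitem[LW1]{LW1} N.~Libedinsky and G.~Williamson, \emph{Kazhdan--Lusztig polynomials and subexpressions}, arXiv:2004.00045.
\bibitem[LW2]{LW2} N.~Libedinsky and G.~Williamson, \emph{The anti-spherical category}, Adv. Math. \textbf{405} (2022), 108509.
\bibitem[Lus]{Lus} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.
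\bibitem[Mal]{Mal} L.~Maltoni, \emph{A spectral sequence for Rouquier complexes}, arXiv:2611.39512.
\bibitem[Maz]{Maz} V.~Mazorchuk, \emph{Some homological properties of the category $\cO$}, Pacific J. Math. \textbf{232} (2007), 313--341.
\bibitem[So1]{Soe90} W.~Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.
\bibitem[So2]{Soe07} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.
\bibitem[Wil]{Wil} G.~Williamson, \emph{Local Hodge theory of Soergel bimodules}, Acta Math. \textbf{217} (2016), 341--404.
\end{thebibliography}

\end{document}
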